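\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\be}{{\boldsymbol{\eta}}}

\begin{document}

\title{Gradient flows of time-dependent functionals in metric spaces: a short proof by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira and Valencia-Guevara proved that the implicit variational scheme for a
time-dependent $\lambda(t)$-convex functional on a complete metric space converges,
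and that its limit satisfies an energy identity and a contraction estimate. We give
a short, self-contained proof. The growth of the squared distance between two
discrete solutions, on arbitrary partitions, is bounded by two Riemann sums whose
energy terms cancel up to the size of the mesh. The energy identity is then read off
from the variational inequality for the limit curve. The argument also removes three
hypotheses: two semicontinuity conditions on the time-derivative of the functional,
and the continuity of $\lambda$.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a complete metric space and let
$\E:[0,\infty)\times X\to(-\infty,\infty]$. This paper is about the Cauchy problem
\begin{align}
u'(t)&=-\nabla\E(t,u(t)),\quad t>0,\label{eq:flow}\\
u(0)&=u_0.\label{eq:data}
\end{align}
Ferreira and Valencia-Guevara \cite{FV} solved it under conditions \textbf{E1} to
\textbf{E5}, recalled in Section \ref{sec:form}. These require neither compactness
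nor a constant lower bound for $\E$, and the convexity parameter $\lambda$ may vary
with time. Their main result has three parts. First, the implicit scheme converges
locally uniformly along arbitrary partitions \cite[Theorem 4.4]{FV}. Second, the
limit is absolutely continuous, and it satisfies the energy identity if
$\partial_t\E$ exists and obeys two semicontinuity conditions
\cite[Theorem 5.4]{FV}. Third, if $\lambda$ is continuous, two limits satisfy a
contraction estimate with factor $\exp(-\int_0^t\lambda)$ \cite[Section 5.1]{FV}.
We prove these statements in Theorems \ref{teor:conv}, \ref{teor:energy} and
\ref{teor:contr}, without the semicontinuity conditions and without continuity of
$\lambda$. Corollary \ref{cor:closure} covers data in the closure of the domain, a
case stated in \cite[Remark 4.5]{FV}.

For time-independent functionals the theorem is due to Ambrosio, Gigli and Savar\'e
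\cite[Chapter 4]{AGS}. They derive a variational inequality for one step of the
scheme, and compare two partitions by interpolating the squared distances in two
time variables. The proof in \cite{FV}, the only one we know under \textbf{E1} to
\textbf{E5}, extends this method and has three kinds of residual terms to estimate.
For the energy identity it differentiates the Moreau--Yosida approximation, shows
that the De Giorgi interpolation converges, and reparametrizes the limit by arc
length. For the contraction it uses convergence of the discrete energies and a
differentiation lemma in two variables.

Other routes are known in the autonomous case. Mayer \cite{Mayer} and Cl\'ement and
Desch \cite{CD} use recursions of Crandall--Liggett type. Conger, Hoffmann and
Savar\'e \cite{CHS} treat evolutions driven by a bifunction by doubling the time
variable; our notation \eqref{eq:b} follows theirs. Closest to our convergence proof
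is the telescoping argument of Ambrosio and Gigli \cite{AG}, developed further by
Aubin-Frankowski, Sodini and Stefanelli \cite{ASS}, which compares a uniform
partition with its dyadic refinements. Muratori and Savar\'e
\cite[Theorem 3.5]{MS} show that the energy identity follows from the evolution
variational inequality alone.

Time-dependent functionals are studied under different assumptions in
\cite{RMS,GPT}, and on spaces with an upper curvature bound in \cite{Jun,LP}. Kopfer
\cite[Proposition 3.11]{Kopfer} passes from the variational inequality to the energy
identity for a class of time-dependent functionals, assuming that the energy is
absolutely continuous along the curve.

Our proof starts from the one-step inequality of \cite{AGS} and rests on two
observations. The first is that no interpolation is needed. The squared distance
between two piecewise constant solutions is a step function, and the one-step
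inequality bounds each of its jumps. Adding the jumps gives one Riemann sum for each
partition, and the energies enter the two sums with opposite signs. The energies
have bounded variation, so they cancel up to the size of the mesh. The
time-dependence of $\E$ adds no term to this computation. The second observation is
that the energy identity only involves the function
$r\mapsto\E(r,u(t))-\E(r,u(r))$ near $r=t$. The variational inequality bounds its
derivative from below, and convexity bounds it from above. Since the point $u(t)$ is
frozen, no continuity of $\partial_t\E$ is required. Apart from basic real analysis,
the only result quoted in the proof is the existence of the metric derivative.

Section \ref{sec:form} fixes the setting, and Section \ref{sec:scheme} contains the
basic properties of the scheme. Convergence is proved in Section \ref{sec:conv}. The
energy identity and the contraction are proved in Section \ref{sec:reg}. Section
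\ref{sec:appl} illustrates the results in the Wasserstein space.

\section{Metric formulation and implicit scheme}\label{sec:form}

\subsection{Metric formulation}

For $\tau>0$ put $\mathbf{E}(t,\tau,x;v)=\E(t,v)+d^2(x,v)/(2\tau)$. The following
hypotheses of \cite{FV} are in force throughout.

\begin{description}
\item[E1.-] Each $\E(t,\cdot)$ is proper and lower semicontinuous.
\item[E2.-] The set $\D=\{v:\E(t,v)<\infty\}$ is the same for all $t$.
\item[E3.-] There are $u^*\in X$ and $0\le\beta\in L^1_{loc}([0,\infty))$ such that,
with $q(v):=1+d^2(v,u^*)$,
\[
|\E(t,v)-\E(s,v)|\le q(v)\int_s^t\beta(r)\,dr\qquad(v\in\D,\ 0\le s\le t).
\]
\item[E4.-] For every $T>0$ there are $\tau^*>0$ and $v^*\in X$ such that
$\mathbf{E}(t,\tau^*,v^*;v)$ is bounded from below for $(t,v)\in[0,T]\times X$.
\item[E5.-] There is a measurable, locally bounded $\lambda:[0,\infty)\to\R$ with
the following property. Given $0\le t\le T$, $x\in X$ and $v_0,v_1\in\D$, some curve
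$(\gamma_s)_{s\in[0,1]}$ from $v_0$ to $v_1$ satisfies
\[
\mathbf{E}(t,\tau,x;\gamma_s)\le(1-s)\mathbf{E}(t,\tau,x;v_0)+s\mathbf{E}(t,\tau,x;v_1)
-\frac{1+\tau\lambda(t)}{2\tau}s(1-s)d^2(v_0,v_1)
\]
for all $s\in[0,1]$ and all $\tau>0$ with $1+\tau\inf_{[0,T]}\lambda>0$.
\end{description}
If $\lambda$ is only essentially bounded from above on bounded intervals, we lower
it on a null set. This affects neither the inequality in \textbf{E5} nor the
integrals of $\lambda$.

The \emph{local slope} at $x\in\D$ and the \emph{metric derivative} of a curve $u$
are
\[
|\partial\E(t)|(x)=\limsup_{v\to x}\frac{(\E(t,x)-\E(t,v))^+}{d(x,v)},\qquad
|u'|(t)=\lim_{r\to t}\frac{d(u(r),u(t))}{|r-t|},
\]
the slope being zero at isolated points. We use the following standard fact
\cite[Theorem 1.1.2]{AGS}. If $d(u(s),u(t))\le\int_s^t m$ for some $m\in L^2(0,T)$
and all $s\le t$, then $|u'|$ exists a.e., belongs to $L^2(0,T)$, and can replace
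$m$ in this inequality.

\begin{defn}[{\cite[Definition 2.3]{FV}}]\label{def:sol}
A locally absolutely continuous curve $u:[0,\infty)\to X$ with $u(0)=u_0$
\emph{solves} \eqref{eq:flow}--\eqref{eq:data} if $\E(t,u(t))$ is locally absolutely
continuous, $|u'|(t)$ and $|\partial\E(t)|(u(t))$ are in $L^2_{loc}([0,\infty))$, and
\[
\frac{d}{dt}\E(t,u(t))\le\partial_t\E(t,u(t))-\frac12|u'|^2(t)
-\frac12|\partial\E(t)|^2(u(t))\quad\text{for a.e. }t.
\]
\end{defn}

All statements are local in time, so we fix an arbitrary $T>0$. By \textbf{E4},
\textbf{E5} and the triangle inequality there is $L\ge1$ such that
\begin{equation}\label{eq:L}
|\lambda(t)|\le L\quad\text{and}\quad\E(t,v)+Lq(v)\ge q(v)\qquad(t\in[0,T],\ v\in X).
\end{equation}
For $x,v\in\D$ we set
\begin{equation}\label{eq:b}
b(t,x,v):=\E(t,v)-\E(t,x)+\frac L2d^2(x,v).
\end{equation}
The cancellation behind the convergence proof is
\begin{equation}\label{eq:cancel}
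b(t,x,v)+b(t,v,x)=L\,d^2(x,v).
\end{equation}

\subsection{Implicit variational scheme}

Let $\bt=\{0=t_0<t_1<\cdots\}$ be a partition of $[0,\infty)$, with steps
$\tau_n=t_n-t_{n-1}$ and mesh $|\bt|=\sup_n\tau_n$. We always assume
$|\bt|\le1/(8L)$. Starting from $U^0_\bt\in X$, the scheme is
\begin{equation}\label{eq:scheme}
U^n_\bt\in\operatorname*{Argmin}_{v\in X}\mathbf{E}(t_n,\tau_n,U^{n-1}_\bt;v).
\end{equation}
Here and in all sums below, $n$ ranges over the indices with $0<t_n\le T$. The
\emph{discrete solution} is the right-continuous step function on $[0,T]$ given by
\[
U_\bt(t):=U^n_\bt\quad\text{for }t_n\le t<t_{n+1},\ n\ge0.
\]
Its left limit is denoted by $U_\bt(t-)$, with $U_\bt(0-):=U^0_\bt$. The approximate
solutions of \cite{FV} are $\underline U_\bt=U^{n-1}_\bt$ and
$\overline U_\bt=U^n_\bt$ on $(t_{n-1},t_n]$, both equal to $U^0_\bt$ at $t=0$. We
often drop the subscript $\bt$.

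\section{Construction and properties of the implicit scheme}\label{sec:scheme}

Convexity enters only through the next lemma. It concerns a fixed time and is known
\cite[Theorems 4.1.2 and 2.4.9]{AGS}; we include the proof.

\begin{lem}\label{lem:step}
Let $t\in[0,T]$, $0<\tau\le1/(8L)$, $x\in X$ and $v\in\D$.
\begin{description}
\item[a)] The functional $\mathbf{E}(t,\tau,x;\cdot)$ has a unique minimizer
$y\in\D$, and
\begin{equation}\label{eq:step-full}
(1+\tau\lambda(t))\,d^2(y,v)+d^2(x,y)-d^2(x,v)\le2\tau\big(\E(t,v)-\E(t,y)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:step}
d^2(y,v)-d^2(x,v)\le2\tau\,b(t,y,v).
\end{equation}
\item[b)] If $x\in\D$ and $|\partial\E(t)|(x)<\infty$, then
\begin{equation}\label{eq:slope}
-b(t,x,v)\le|\partial\E(t)|(x)\,d(x,v).
\end{equation}
\end{description}
\end{lem}

\begin{proof}
a) The functional $F=\mathbf{E}(t,\tau,x;\cdot)$ is bounded from below, since
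\eqref{eq:L} gives $\E(t,\cdot)\ge-2Lq(x)-2Ld^2(x,\cdot)$. Put
$c=(1+\tau\lambda(t))/(2\tau)>0$. By \textbf{E5} with $s=1/2$,
\[
\frac c2\,d^2(v_0,v_1)\le F(v_0)+F(v_1)-2\inf F\qquad(v_0,v_1\in\D).
\]
Hence minimizing sequences are Cauchy, and by \textbf{E1} there is exactly one
minimizer $y$. Now \textbf{E5} gives $F(y)\le(1-s)F(y)+sF(v)-cs(1-s)d^2(y,v)$.
Subtracting $F(y)$, dividing by $s$ and letting $s\downarrow0$, we get
$F(y)+c\,d^2(y,v)\le F(v)$, which is \eqref{eq:step-full}.

b) Let $\ell=d(x,v)$. With $v_0=x$ and $v_1=v$, \textbf{E5} yields
\[
\E(t,\gamma_s)-\E(t,x)+\frac{d^2(x,\gamma_s)}{2\tau}\le s\,b(t,x,v)+\frac{s^2\ell^2}{2\tau}
\]
for all small $\tau$. Letting $\tau\downarrow0$ shows that $d(x,\gamma_s)\le s\ell$.
Therefore, for fixed $\tau$ and $s\downarrow0$,
\[
-s\,b(t,x,v)-\frac{s^2\ell^2}{2\tau}\le\E(t,x)-\E(t,\gamma_s)
\le\big(|\partial\E(t)|(x)+o(1)\big)s\ell.
\]
Dividing by $s$ gives \eqref{eq:slope} in the limit.
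\end{proof}

Thus \eqref{eq:scheme} is well defined. We consider initial points with
\begin{equation}\label{eq:S}
\E(0,U^0)\le S,\qquad q(U^0)\le S,
\end{equation}
and write $C$ for constants depending only on $S$, $T$, $L$ and $\int_0^T\beta$. The
length and the energy drop of the $n$-th step are
\[
\delta_n:=d(U^{n-1},U^n),\qquad J_n:=\E(t_n,U^{n-1})-\E(t_n,U^n).
\]
By minimality, $\delta_n^2/(2\tau_n)\le J_n$. For $f:[0,T]\to\R$ let
$\|f\|:=\sup|f|+\operatorname{Var}f$, where $\operatorname{Var}$ is the pointwise
total variation.

\begin{lem}\label{lem:bounds}
Under \eqref{eq:S}, we have $q(U(t))\le C$ on $[0,T]$ and
\[
\sum_n\frac{\delta_n^2}{2\tau_n}\le\sum_nJ_n\le C,\qquad
\sum_n\delta_n\le C,\qquad\delta_n\le C|\bt|^{1/2}.
\]
The functions $t\mapsto\E(t,U(t))$ and $t\mapsto\E(t,U(t-))$ have norm $\|\cdot\|$
at most $C$.
\end{lem}

\begin{proof}
Let $\Phi_n=\E(t_n,U^n)+Lq(U^n)$, so that $\Phi_n\ge q(U^n)$. By Young's inequality
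and $L\le1/(8\tau_n)$,
\[
L\big(q(U^n)-q(U^{n-1})\big)\le2L\delta_nd(U^{n-1},u^*)+L\delta_n^2
\le\frac{\delta_n^2}{4\tau_n}+8L^2\tau_n\Phi_{n-1}.
\]
Together with \textbf{E3} and $\delta_n^2/(4\tau_n)\le J_n/2$, this gives
\[
\Phi_n+\frac12J_n\le\Big(1+\int_{t_{n-1}}^{t_n}(\beta+8L^2)\,dr\Big)\Phi_{n-1}.
\]
By induction,
$\Phi_n+\frac12\sum_{j\le n}J_j\le\Phi_0\exp\int_0^{t_n}(\beta+8L^2)\le C$. This
bounds $q(U)$, $\sum J_n$ and $\delta_n$, and the Cauchy--Schwarz inequality bounds
$\sum\delta_n$. Finally, both energy functions start at $\E(0,U^0)\in[-LS,S]$ and
jump by $-J_n$ at $t_n$. By \textbf{E3}, their variations between the nodes add up
to at most $C\int_0^T\beta$.
\end{proof}

\section{A priori estimates}\label{sec:conv}

\subsection{Comparison of two partitions}

For $f:[0,T]\to\R$ define the Riemann sum
$R_\bt f(t):=\sum_{0<t_n\le t}\tau_nf(t_n)$. If $\|f\|<\infty$, then
\begin{equation}\label{eq:riemann}
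\Big|R_\bt f(t)-\int_0^tf(r)\,dr\Big|\le|\bt|\,\|f\|\qquad(0\le t\le T).
\end{equation}
Indeed, on $[t_{n-1},t_n]$ the difference $|f-f(t_n)|$ is at most the variation of
$f$ on that interval, and the part of $[0,t]$ after the last node has length at most
$|\bt|$.

\begin{prop}\label{prop:compare}
Let $U$ and $W$ be discrete solutions on partitions $\bt$ and $\be$, whose initial
points satisfy \eqref{eq:S}. Then
\[
d^2(U(t),W(t))\le e^{2Lt}\big(d^2(U^0,W^0)+C(|\bt|+|\be|)\big)\qquad(0\le t\le T).
\]
\end{prop}

\begin{proof}
Consider the step function $\rho(r)=d^2(U(r),W(r))$, and put
\[
f_1(r)=b(r,U(r),W(r-)),\qquad f_2(r)=b(r,W(r),U(r)).
\]
We split each jump of $\rho$ by moving first $U$ and then $W$:
\begin{align*}
\rho(r)-\rho(r-)={}&\big[d^2(U(r),W(r-))-d^2(U(r-),W(r-))\big]\\
&+\big[d^2(W(r),U(r))-d^2(W(r-),U(r))\big].
\end{align*}
The first bracket vanishes unless $r$ is a node $t_n$ of $\bt$, and then it is at
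most $2\tau_nf_1(t_n)$ by \eqref{eq:step}. The same holds for the second bracket,
with $\be$ and $f_2$. Adding the jumps in $(0,t]$, we obtain
\[
\rho(t)-\rho(0)\le2R_\bt f_1(t)+2R_\be f_2(t).
\]
We have $\|f_1\|+\|f_2\|\le C$ by Lemma \ref{lem:bounds}. Indeed, the energy terms
are bounded there, and the variation of the squared distances is at most $C$ times
the sum of all step lengths of $U$ and $W$. By \eqref{eq:cancel}, $f_1+f_2=L\rho$
outside a finite set. Hence \eqref{eq:riemann} gives
\[
\rho(t)\le\rho(0)+C(|\bt|+|\be|)+2L\int_0^t\rho(r)\,dr,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Convergence of the approximate solutions}

\begin{teor}\label{teor:conv}
Assume \textbf{E1} to \textbf{E5}. Let $U^0_\bt\to u_0\in\D$ as $|\bt|\to0$, with
$\sup_\bt\E(0,U^0_\bt)<\infty$. Then $U_\bt$, $\underline U_\bt$ and
$\overline U_\bt$ converge locally uniformly to a curve $u:[0,\infty)\to X$ with
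$u(0)=u_0$, which depends only on $u_0$. For small $|\bt|$,
\begin{equation}\label{eq:rate}
\sup_{0\le t\le T}d(U_\bt(t),u(t))\le e^{LT}d(U^0_\bt,u_0)+C|\bt|^{1/2}.
\end{equation}
\end{teor}

\begin{proof}
For small $|\bt|$, \eqref{eq:S} holds with a common $S$. By Proposition
\ref{prop:compare}, the family $U_\bt$ is uniformly Cauchy on $[0,T]$, and two
families with the same $u_0$ have the same limit. Letting $|\be|\to0$ in that
proposition gives \eqref{eq:rate}. On $[0,T-1]$, the curves $\underline U_\bt$ and
$\overline U_\bt$ are within $\max_n\delta_n\le C|\bt|^{1/2}$ of $U_\bt$. Since $T$
is arbitrary, the theorem follows.
\end{proof}

\section{Regularity}\label{sec:reg}

Let $u$ be the curve of Theorem \ref{teor:conv}, and write
$\varphi(t):=\E(t,u(t))$. We first pass to the limit in \eqref{eq:step}.

\begin{prop}\label{prop:evi}
The curve $u$ is absolutely continuous on $[0,T]$, with $|u'|\in L^2(0,T)$. The
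function $\varphi$ is bounded and lower semicontinuous on $[0,T]$, and
\begin{equation}\label{eq:evi}
d^2(u(t),v)-d^2(u(s),v)\le2\int_s^tb(r,u(r),v)\,dr\qquad(v\in\D,\ 0\le s\le t\le T).
\end{equation}
\end{prop}

\begin{proof}
The functions $m_\bt=\sum_n(\delta_n/\tau_n)\mathbf 1_{(t_{n-1},t_n]}$ are bounded in
$L^2(0,T)$ by Lemma \ref{lem:bounds}, and
$d(U_\bt(s),U_\bt(t))\le\int_s^tm_\bt+C|\bt|^{1/2}$. Taking a weak limit of $m_\bt$
along a sequence with $|\bt|\to0$ proves the first assertion.

By \eqref{eq:L}, \textbf{E1} and Lemma \ref{lem:bounds},
\[
-Lq(u(t))\le\varphi(t)\le\liminf_{|\bt|\to0}\E(t,U_\bt(t))\le C.
\]
By \textbf{E3}, $\varphi(r)\ge\E(t,u(r))-C|\int_t^r\beta|$, so \textbf{E1} shows that
$\varphi$ is lower semicontinuous.

Finally, let $f_\bt(r)=b(r,U_\bt(r),v)$. The norms $\|f_\bt\|$ are bounded, by Lemma
\ref{lem:bounds} and \textbf{E3}. Summing \eqref{eq:step} over the nodes in $(s,t]$
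and using \eqref{eq:riemann}, we get
\[
d^2(U_\bt(t),v)-d^2(U_\bt(s),v)\le2\int_s^tf_\bt(r)\,dr+4|\bt|\,\|f_\bt\|.
\]
Since $\limsup f_\bt(r)\le b(r,u(r),v)$ by \textbf{E1}, Fatou's lemma gives
\eqref{eq:evi}.
\end{proof}

The scheme plays no further role in the energy identity.

\begin{teor}\label{teor:energy}
Assume \textbf{E1} to \textbf{E5}. Then $u$ and $t\mapsto\E(t,u(t))$ are locally
absolutely continuous on $[0,\infty)$, and $|u'|\in L^2_{loc}([0,\infty))$. Suppose
also that
\begin{equation}\label{eq:diff}
\text{for a.e. $t$, the function $r\mapsto\E(r,u(t))$ is differentiable at $r=t$,}
\end{equation}
as is the case when $\E(\cdot,v)$ is differentiable for each $v\in\D$. Then
$|\partial\E(t)|(u(t))=|u'|(t)$ for a.e. $t$, and for every $t\ge0$
\begin{equation}\label{eq:energy}
\E(t,u(t))-\E(0,u_0)=\int_0^t\Big(\partial_t\E(r,u(r))-\frac12|u'|^2(r)
-\frac12|\partial\E(r)|^2(u(r))\Big)dr.
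\end{equation}
In particular, $u$ solves \eqref{eq:flow}--\eqref{eq:data} in the sense of
Definition \ref{def:sol}.
\end{teor}

\begin{proof}
Write $m(t)=|u'|(t)$ and $g(t)=|\partial\E(t)|(u(t))$. For $h>0$ and an integrable
$f$, let $f_h(t)=\frac1h\int_t^{t+h}f$.

\emph{Step 1: $g\le m$.} Fix $t\in[0,T)$ and $v\in\D$. Since $u$ and $\E(\cdot,v)$
are continuous, \eqref{eq:evi} on $[t,t+h]$ reads
\[
\frac{d^2(u(t+h),v)-d^2(u(t),v)}{2h}+\varphi_h(t)
\le\E(t,v)+\frac L2d^2(u(t),v)+o(1)\qquad(h\downarrow0).
\]
The choice $v=u(t)$ gives $\limsup_{h\downarrow0}\varphi_h(t)\le\varphi(t)$. By lower
semicontinuity,
\begin{equation}\label{eq:average}
\lim_{h\downarrow0}\varphi_h(t)=\varphi(t)\quad\text{for every }t\in[0,T).
\end{equation}
For general $v$, the quotient on the left is at least
$-d(u(t),v)\,d(u(t+h),u(t))/h$. So, whenever $m(t)$ exists,
\[
\varphi(t)-\E(t,v)\le m(t)\,d(u(t),v)+\frac L2d^2(u(t),v).
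\]
Dividing by $d(u(t),v)$ and letting $v\to u(t)$, we find $g(t)\le m(t)$.

\emph{Step 2: $\varphi$ is absolutely continuous.} If $m(r)$ exists and is finite,
then \eqref{eq:slope}, Step 1 and \textbf{E3} give
\[
\varphi(r)-\varphi(r')\le(m(r)+C)\,d(u(r),u(r'))+C\Big|\int_r^{r'}\beta\Big|
\qquad(r'\in[0,T]).
\]
Applying this to the pairs $(r,r+h)$ and $(r+h,r)$, we obtain for a.e.
$r\in(0,T-h)$
\[
|\varphi_h'(r)|=\frac{|\varphi(r+h)-\varphi(r)|}{h}
\le\big(m(r)+m(r+h)+C\big)m_h(r)+C\beta_h(r).
\]
Integrate over $[s,t]\subset[0,T)$ and let $h\downarrow0$. Both $m(\cdot+h)$ and
$m_h$ tend to $m$ in $L^2(s,t)$, and $\beta_h\to\beta$ in $L^1(s,t)$. By
\eqref{eq:average},
\[
|\varphi(t)-\varphi(s)|\le\int_s^t(2m^2+Cm+C\beta)\,dr.
\]

\emph{Step 3: the identity.} We use a classical property of arbitrary real
functions: for all but countably many $t\in(0,T)$,
\begin{equation}\label{eq:young}
\liminf_{r\uparrow t}g(r)\le g(t).
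\end{equation}
Indeed, if this fails at $t$, there are rationals $a<t$ and $c$ with $g(t)<c<g(r)$
for all $r\in(a,t)$, and the pair $(a,c)$ determines $t$.

Fix $t$ such that \eqref{eq:young} holds and $m(t)$, $\varphi'(t)$ and
$\partial_t\E(t,u(t))$ exist and are finite. Almost every $t$ is of this kind. With
$p:=\partial_t\E(t,u(t))-\varphi'(t)$, we have
\[
\psi(r):=b(r,u(r),u(t))=\E(r,u(t))-\varphi(r)+\frac L2d^2(u(r),u(t))
=p\,(r-t)+o(|r-t|).
\]
To the right of $t$, \eqref{eq:evi} with $v=u(t)$ gives
\[
d^2(u(t+h),u(t))\le2\int_t^{t+h}\psi(r)\,dr=ph^2+o(h^2),
\]
so $m^2(t)\le p$. To the left of $t$, \eqref{eq:slope} gives
$-\psi(r)\le g(r)\,d(u(r),u(t))$ whenever $g(r)<\infty$. Dividing by $t-r$ and using
\eqref{eq:young}, we get $p\le g(t)m(t)$. With Step 1,
\[
m^2(t)\le p\le g(t)\,m(t)\le m^2(t).
\]
Hence $p=m^2(t)$ and $g(t)=m(t)$; when $m(t)=0$, the latter is already contained in
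Step 1. Thus $\varphi'=\partial_t\E(\cdot,u)-\frac12m^2-\frac12g^2$ a.e. In
particular $g\in L^2_{loc}$ and $\partial_t\E(\cdot,u)=\varphi'+m^2\in L^1_{loc}$.
By Step 2 we may integrate, which gives \eqref{eq:energy}.
\end{proof}

\begin{rem}
In \cite[Theorem 5.4]{FV}, $\partial_t\E(t,\cdot)$ is also required to be upper
semicontinuous, and the difference quotients of $\E$ in time must satisfy a lower
semicontinuity condition. Neither was used above. Some differentiability is needed,
as an example of Kopfer \cite[Examples 3 and 5]{Kopfer} shows. For $X=\R$,
$\E(t,x)=|x-t|$ and $U^0=0$, the scheme gives $U^n=t_n$. Hence $u(t)=t$, and the
speed is $1$ while the slope is $0$.
\end{rem}

\subsection{Contraction property}

On a common partition, the two moves in the proof of Proposition \ref{prop:compare}
eliminate the energy of $U$ exactly. Keeping $\lambda$ in the computation gives the
following estimate; see \cite[Section 4.2]{AGS} for autonomous estimates of this
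type.

\begin{lem}\label{lem:same}
Let $U$ and $W$ be discrete solutions on the same partition $\bt$, where $W^0$
satisfies \eqref{eq:S} and $U^0\in X$ is arbitrary. Then
\[
d^2(U(t),W(t))\le e^{-2R_\bt\lambda(t)+C|\bt|}\,d^2(U^0,W^0)+C|\bt|\qquad(0\le t\le T).
\]
\end{lem}

\begin{proof}
Put $x_n=d(U^n,W^n)$, $z_n=d(U^n,W^{n-1})$ and
$a_n=\tau_n\lambda(t_n)\in[-\frac18,\frac18]$. Let $\delta_n$ and $J_n$ refer to $W$.
Add \eqref{eq:step-full} for the $n$-th step of $U$, with $v=W^{n-1}$, to
\eqref{eq:step-full} for the $n$-th step of $W$, with $v=U^n$. This gives
\[
(1+a_n)x_n^2+a_nz_n^2+\delta_n^2\le x_{n-1}^2+2\tau_nJ_n.
\]
By the triangle inequality and completion of the square,
\[
a_nz_n^2+\delta_n^2\ge a_nz_n^2+(z_n-x_n)^2\ge\frac{a_n}{1+a_n}\,x_n^2.
\]
Since $1+a+\frac a{1+a}=e^{2a+O(a^2)}$ for $|a|\le\frac18$, it follows that
$x_n^2\le e^{-2a_n+C\tau_n^2}(x_{n-1}^2+2\tau_nJ_n)$. Iterate, using
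$\sum|a_n|\le LT$, $\sum\tau_n^2\le T|\bt|$ and $\sum J_n\le C$.
\end{proof}

\begin{teor}\label{teor:contr}
Assume \textbf{E1} to \textbf{E5}. The curves $u,w$ given by Theorem
\ref{teor:conv} for $u_0,w_0\in\D$ satisfy
\begin{equation}\label{eq:contr}
d(u(t),w(t))\le e^{-\int_0^t\lambda(r)\,dr}\,d(u_0,w_0)\qquad(t\ge0).
\end{equation}
\end{teor}

\begin{proof}
Fix $t\le T$. The limits do not depend on the partitions, so we are free to choose
them. For small $h$ and $\theta\in(0,h]$, let
$\bt=\{0,\theta,\theta+h,\theta+2h,\dots\}$. Then $R_\bt\lambda(t)$ differs by at
most $Lh$ from
\[
h\sum_{k\ge0,\ \theta+kh\le t}\lambda(\theta+kh),
\]
whose mean over $\theta\in(0,h]$ is $\int_0^t\lambda$. So some $\theta$ gives
$R_\bt\lambda(t)\ge\int_0^t\lambda-Lh$. Apply Lemma \ref{lem:same} on this partition,
with $U^0=u_0$ and $W^0=w_0$, and let $h\downarrow0$.
\end{proof}

\begin{cor}\label{cor:closure}
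Let $U^0_\bt\to u_0\in\overline\D$, with no bound on the initial energies. Then
$U_\bt$, $\underline U_\bt$ and $\overline U_\bt$ converge locally uniformly to a
continuous curve that depends only on $u_0$, and \eqref{eq:contr} holds for all
$u_0,w_0\in\overline\D$.
\end{cor}

\begin{proof}
Let $w$ be the curve issuing from some $w_0\in\D$. By Lemma \ref{lem:same} and
Theorem \ref{teor:conv},
\[
\limsup_{|\bt|\to0}\ \sup_{0\le t\le T}d(U_\bt(t),w(t))\le e^{LT}d(u_0,w_0),
\]
and the same holds for $\underline U_\bt$ and $\overline U_\bt$ on $[0,T-1]$. The
right side can be made arbitrarily small. Hence the three families converge to the
uniform limit of the curves $w$ as $w_0\to u_0$, and \eqref{eq:contr} passes to this
limit.
\end{proof}

\section{An application in the Wasserstein space}\label{sec:appl}

We close with the Fokker--Planck functional of \cite[Section 6.1]{FV}, for which the
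weaker hypotheses also save work. On $X=\mathscr P_2(\R^d)$, with the quadratic
Wasserstein distance, let
\[
\E(t,\mu)=\kappa\int_{\R^d}\varrho\log\varrho\,dx+\int_{\R^d}V(t,x)\,d\mu(x)
\quad\text{if }\mu=\varrho\,dx,
\]
and $\E(t,\mu)=\infty$ otherwise. Here $\kappa>0$ is constant and $V$ is real-valued
and differentiable in $t$. We assume that $V(t,x)-\frac12\lambda(t)|x|^2$ is convex
in $x$, with $\lambda$ measurable and locally bounded, and that
\begin{equation}\label{eq:V}
|V(t,x)-V(s,x)|\le(1+|x|^2)\int_s^t\beta(r)\,dr\qquad(s\le t)
\end{equation}
for some $\beta\in L^1_{loc}([0,\infty))$.

Conditions \textbf{E1} and \textbf{E5} concern a fixed time and are classical, the
curves being generalized geodesics \cite[Sections 9.2 and 9.3]{AGS}. Conditions
\textbf{E2} and \textbf{E3} follow from \eqref{eq:V}, with $u^*$ the Dirac mass at
the origin. Condition \textbf{E4} holds because, on $[0,T]$, both terms of $\E$ are
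bounded from below by a negative multiple of $1+\int|x|^2d\mu$. If $t$ is a Lebesgue
point of $\beta$, then \eqref{eq:V} and dominated convergence give
\[
\partial_t\E(t,\mu)=\int_{\R^d}\partial_tV(t,x)\,d\mu(x)\qquad\text{for every }\mu\in\D.
\]
Thus \eqref{eq:diff} holds, and Theorems \ref{teor:conv}, \ref{teor:energy} and
\ref{teor:contr} apply. Only one measure is differentiated at a time, so the
stability of optimal maps used in \cite[Lemma 6.4]{FV} is not needed. We do not
revisit the functionals of \cite[Sections 6.2 and 6.3]{FV}, which do not satisfy
\textbf{E3} and lie outside the abstract theorem.

\end{document}
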